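\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{hyperref}

\title{\textsc{A Sharper Inequality for Packings of Boxes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{pr}{\sc Proposition}
\newtheorem{lemma}[pr]{\sc Lemma}
\newtheorem{theorem}[pr]{\sc Theorem}
\newtheorem{corollary}[pr]{\sc Corollary}
\newtheorem{rem}{\sc Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{exs}{\sc Examples}
\newenvironment{examples}{\begin{exs}\rm}{\end{exs}}
\def\proof{\noindent\textit{Proof.\,\,\,}}
\def\qed{\hfill$\square$\medskip}
\def\cA{\mathscr A}
\def\cF{\mathscr F}
\def\cG{\mathscr G}
\def\cH{\mathscr H}
\def\cL{\mathscr L}
\def\cM{\mathscr M}
\def\cN{\mathscr N}
\def\cP{\mathscr P}
\def\cR{\mathscr R}
\def\cS{\mathscr S}

\begin{document}
\maketitle

\begin{abstract}
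Przes{\l}awski proved that the complexity $c(\cG)$ of a Keller packing of boxes $\cG$ is at most $|\cG|-1$. We show that this bound is halved when the boxes cannot be glued together. Let $|\cG|\ge 2$. If no subfamily with two or more members forms a box, then $c(\cG)\le \frac12|\cG|-1$. If only the whole family does, and it is not a single column, then $c(\cG)\le\frac12(|\cG|+1)$. Both estimates are sharp. Together they give an inequality for all Keller packings which implies the original one.

Two conjectures follow. A tight irreducible partition of $\{0,1\}^n$, $n\ge3$, into subcubes has at least $2n-1$ members, as conjectured by Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals. A nonsingular unsatisfiable hitting clause-set of deficiency $k\ge2$ has at most $4k-5$ variables, as conjectured by Kullmann and Zhao. We also find the largest number of parameters of a unit cube tiling of a torus with arbitrary integer sides, which answers a question of Przes{\l}awski.
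\end{abstract}

\section{Introduction}

A \textit{subcube} of $\{0,1\}^n$ is a set obtained by prescribing the values of some coordinates. Let $\cF$ be a partition of $\{0,1\}^n$ into subcubes. It is \textit{tight} if every coordinate is prescribed by some member. It is \textit{regular} if, for every coordinate, each of the two values is prescribed by at least two members. It is \textit{irreducible} if no subfamily $\cH$ with $1<|\cH|<|\cF|$ has a subcube as its union. The first of the following problems is Conjecture~1 of Filmus, Hirsch, Kurz, Ihringer, Riazanov, Smal and Vinyals \cite{FHK}. The second is due to Kullmann and Zhao \cite[Section~1]{KZ2}, who speak of nonsingular unsatisfiable hitting clause-sets of deficiency $k$.
\begin{quotation}
\noindent\textbf{Problem A.} Show that for $n\ge3$ the least size of a tight irreducible partition of $\{0,1\}^n$ is $2n-1$.

\smallskip
\noindent\textbf{Problem B.} Show that for $k\ge2$ the largest $n$ for which $\{0,1\}^n$ has a regular partition into $n+k$ subcubes is $4k-5$.
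\end{quotation}
Partitions with these parameters are constructed in the two papers. In Problem~A, the value has been confirmed by computer for $n\le7$ \cite{PS}, but the best general lower bound was $n+3$, for $n\ge4$ \cite{KZ2,FHK}. Problem~B was solved for $k\le3$ in \cite{KZ2}. For larger $k$, to our knowledge, it was not known that $n$ is bounded at all; this is the Finiteness Conjecture of \cite{KZ1,KZ2}.

We solve both problems (Corollary~\ref{AB}) by improving Przes{\l}awski's inequality $c(\cG)\le|\cG|-1$ for Keller packings of boxes \cite{P}. Our main result, Theorem~\ref{main}, gains a factor of two whenever the packing cannot be built by cutting boxes into columns in any of its parts, and it accounts for the columns in the general case.

The inequality of \cite{P} was devised for cube tilings. Let $\boldsymbol m=(m_1,\ldots,m_d)$ have integer entries $m_i\ge2$, and let $T$ be a set of translation vectors for a tiling of the torus $\mathbb T^d_{\boldsymbol m}=\prod_i\mathbb R/m_i\mathbb Z$ by copies of $[0,1)^d$. Put $p_i(T)=\{t_i\bmod 1\colon t\in T\}$. Answering a question of Dutour Sikiri\'c and Itoh \cite{DI}, Przes{\l}awski found the maximum of $\sum_i|p_i(T)|$ when all the $m_i$ are equal, and he asked about unequal sides \cite[Section~4]{P}. Theorem~\ref{tori} settles this, and gives smaller bounds for tilings without columns.

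\section{Keller families}

Keller families were introduced in \cite{P} as an abstract form of a property of cube tilings found by Keller \cite{Ke}; see also \cite{KP}. For partitions, the inequality $c(\cG)\le|\cG|-1$ is a relative of Tarsi's lemma on minimally unsatisfiable formulas \cite{AL}. Zhao and Chen \cite{ZC}, for instance, derive a bound of this kind from that lemma. Irreducibility comes from the theory of disjoint covering systems \cite{Ko,BFF}. Kullmann and Zhao \cite{KZ2} brought it to hitting clause-sets, and used factorisation into irreducible pieces to reduce the Finiteness Conjecture to the irreducible case. We use their idea in Theorems~\ref{main}(c) and~\ref{regular}. Induction by restricting one variable is familiar from proofs of Tarsi's lemma. The new ingredient is Proposition~\ref{key}.

\subsection{Boxes. Keller's condition}

Two partitions of a set $U$ are \textit{independent} if $\emptyset$ and $U$ are the only sets that are unions of parts of each of them. Let $X=X_1\times\cdots\times X_d$, and let $\Pi_i$ be a finite family of pairwise independent finite partitions of $X_i$. There is no loss in assuming that $\Pi_i$ contains the trivial partition $\{X_i\}$. By a \textit{box} we mean a product $K=K_1\times\cdots\times K_d$ in which each $K_i$ is a part of a member of $\Pi_i$. By independence, that member is unique.

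A non-empty family of boxes $\cG$ is a \textit{Keller family} if for any two members $K\ne L$ there is an $i$ such that $K_i$ and $L_i$ are distinct parts of one member of $\Pi_i$. It is a \textit{Keller partition} if in addition its union is $X$. A set is an \textit{$i$-cylinder} if it is a union of lines in direction $i$. A non-trivial $\pi\in\Pi_i$ is \textit{hidden} in $\cG$ if the union of $\{K\in\cG\colon K_i\in\pi\}$ is a non-empty $i$-cylinder. The complexity of $\cG$ is
$$
c(\cG)=\sum_{i=1}^d\ \sum_{\pi\in\Pi_i\ \text{hidden in}\ \cG}(|\pi|-1).
$$

A \textit{block} of $\cG$ is a box which is the union of two or more members of $\cG$. The family is \textit{block-free} if it has no block, and \textit{irreducible} if its union is a block and there is no other. The simplest irreducible families are the \textit{columns}. A column arises from a box $D$ with $D_i=X_i$ when $D_i$ is replaced, in turn, by all the parts of a non-trivial $\pi\in\Pi_i$. A \textit{multipile} is a family obtained from one box by repeatedly cutting a member into a column, no partition being used twice. This is the result we improve.

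\begin{theorem}[{\cite[Theorem 3]{P}}]\label{old}
Every Keller family satisfies $c(\cG)\le|\cG|-1$, and equality holds exactly for multipiles.
\end{theorem}

\subsection{Cells}

A \textit{grid} is a product $\Omega=\prod_{x\in V}Q_x$ of finitely many finite non-empty sets. The elements of $V$ are its \textit{variables}, and $\|\Omega\|=\sum_x(|Q_x|-1)$. A \textit{cell} is a product $K=\prod_xK_x$ in which each $K_x$ is either $Q_x$ or a singleton. It \textit{fixes} $x$ if $K_x\ne Q_x$. A \textit{packing} is a non-empty family of pairwise disjoint cells.

A packing is a Keller family, with $\Pi_x$ consisting of the trivial partition and the partition into singletons. So the terms introduced above apply to it. A variable $x$ is hidden exactly when some member fixes $x$ and the union of the packing is an $x$-cylinder.

Conversely, Keller families can be turned into packings by a construction from \cite[Section~3]{P}. Take as variables the pairs $x=(i,\pi)$ with $\pi\in\Pi_i$ non-trivial, and put $Q_x=\pi$. For a box $K$, let $\hat K$ be the cell that fixes $(i,\pi)$ to the value $K_i$ whenever $K_i\in\pi$, and fixes nothing else. Put $\hat\cG=\{\hat K\colon K\in\cG\}$. The next lemma is essentially contained in \cite{P}; we prove it for completeness.

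\begin{lemma}\label{code}
A non-empty family of boxes $\cG$ is a Keller family if and only if $\hat\cG$ is a packing. For Keller families $\cG$ and $\cH$ the following hold.
\begin{enumerate}
\item[\rm(i)] $\bigcup\cG=\bigcup\cH$ if and only if $\bigcup\hat\cG=\bigcup\hat\cH$.
\item[\rm(ii)] $\pi\in\Pi_i$ is hidden in $\cG$ if and only if $(i,\pi)$ is hidden in $\hat\cG$.
\item[\rm(iii)] $\bigcup\cG$ is a box if and only if $\bigcup\hat\cG$ is a cell.
\end{enumerate}
\end{lemma}

\proof Two cells are disjoint exactly when they fix some variable to different values. This is the first assertion.

(i) Group the variables by direction, so that $\hat K=\hat K_1\times\cdots\times\hat K_d$. Put $K^{(j)}=\hat K_1\times\cdots\times\hat K_j\times K_{j+1}\times\cdots\times K_d$. It suffices to show that $\cG^{(j-1)}$ and $\cH^{(j-1)}$ have equal unions if and only if $\cG^{(j)}$ and $\cH^{(j)}$ do. Choose a line in direction $j$. Let $\rho$ consist of the factors $K_j$ of those $K\in\cG$ for which $K^{(j)}$ meets the line, and define $\rho'$ from $\cH$ likewise. Two such boxes of $\cG$ can satisfy Keller's condition only at the index $j$. Hence $\rho$ is contained in a single member of $\Pi_j$, and so is $\rho'$. By independence, $\bigcup\rho=\bigcup\rho'$ if and only if either $\rho=\rho'$, or both $\rho$ and $\rho'$ are entire partitions. The same alternative is equivalent to $\bigcup_{A\in\rho}\hat A=\bigcup_{A\in\rho'}\hat A$.

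(ii) For $A\in\pi$, take the boxes $K\in\cG$ with $K_i=A$ and replace their $i$th factor by $X_i$. The result $\cG^A$ is a Keller family or is empty. The partition $\pi$ is hidden if and only if the families $\cG^A$ have the same non-empty union. The variable $(i,\pi)$ is hidden if and only if their images do. Now apply (i).

(iii) A cell containing some $\hat K$ has the form $\hat D$ for a box $D$. Apply (i) with $\cH=\{D\}$.\qed

Thus $\cG$ and $\hat\cG$ have the same size and complexity, and their blocks correspond. It is therefore enough to prove our inequalities for packings.

A \textit{subgrid} of $\Omega$ is a product $\Omega_0$ of non-empty subsets of the sets $Q_x$. The \textit{trace} of a packing on $\Omega_0$ consists of the non-empty intersections of its members with $\Omega_0$. These are regarded as cells of $\Omega_0$; in particular, a variable with only one value left is fixed by none of them. A \textit{coarsening} of a packing $\cG$ is a packing with the same union such that each member of $\cG$ lies in one of its members.

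\section{Main results}

Let $\cG$ be a Keller family. If it has a block, choose a minimal one, $D_1$. The members inside $D_1$ form an irreducible family $\cP_1$. We \textit{glue} them, that is, replace them by $D_1$; by Lemma~\ref{code} the result is again a Keller family. Repeating this, we obtain irreducible \textit{pieces} $\cP_1,\ldots,\cP_r$ with unions $D_1,\ldots,D_r$, and finally a block-free \textit{remainder} $\cR$. We call this a \textit{decomposition} of $\cG$. It need not be unique. Clearly,
\begin{equation}\label{size}
|\cG|-1=|\cR|-1+\sum_{j=1}^r(|\cP_j|-1).
\end{equation}

\begin{theorem}\label{main}
Let $\cG$ be a Keller family with at least two members.
\begin{enumerate}
\item[\rm(a)] If $\cG$ is block-free, then $2c(\cG)\le|\cG|-2$.
\item[\rm(b)] If $\cG$ is irreducible and is not a column, then $2c(\cG)\le|\cG|+1$.
\item[\rm(c)] In general, take any decomposition of $\cG$. Let $\ell$ be the sum of $|\cP_j|-1$ over the pieces that are columns, and let $\sigma$ be the number of the other pieces. Let $\theta=1$ if $|\cR|>1$, and $\theta=0$ otherwise. Then
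$$
2c(\cG)\le|\cG|-1+\ell+2\sigma-\theta .
$$
\end{enumerate}
\end{theorem}

The proof needs two lemmas and a proposition. We use the following notation whenever a variable $x$ with $q=|Q_x|\ge2$ and a value $a\in Q_x$ have been chosen. The \textit{layer} $b$ of a set consists of its points with $x$-coordinate $b$. The subgrid $\Omega^-$ is $\Omega$ without its layer $a$. If $K$ is a cell of $\Omega$ or of $\Omega^-$, then $K^+$ and $K^-$ arise from $K$ when the factor $K_x$ is replaced by $Q_x$ and by $Q_x\setminus\{a\}$, respectively. A cell of $\Omega$ is \textit{free} if it does not fix $x$.

For a packing $\cN$ in $\Omega$ we put $\cN_b=\{K\in\cN\colon K_x=\{b\}\}$. If $\bigcup\cN$ is an $x$-cylinder, then so is the union $Z$ of the members that fix $x$, and $\cN_b$ is a partition of the layer $b$ of $Z$. In particular, $\cN_b=\{E\}$ implies $Z=E^+$.

\begin{lemma}\label{five}
Let $\cF$ be an irreducible partition of $\Omega$ which is not a column, and let $x$ be fixed by some member. Then $\cF$ has a free member, and $|\cF_b|\ge2$ for every $b\in Q_x$. In particular, $|\cF|\ge5$.
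\end{lemma}

\proof Without free members, each layer of $\Omega$ would be a union of members, hence a member, and $\cF$ would be a column. So $\emptyset\neq Z\ne\Omega$. If $\cF_b=\{E\}$, then $Z=E^+$ is a block different from $\Omega$, which is impossible.\qed

Let $\cM$ be a packing in $\Omega^-$. We distinguish two cases.
\begin{itemize}
\item[(I)] Some member of $\cM$ fixes $x$. Then we put $\varepsilon=1$.
\item[(II)] No member of $\cM$ fixes $x$. Then we put $\varepsilon=q-1$. The cells $L^+$, $L\in\cM$, are pairwise disjoint, and we call a cell of $\Omega$ \textit{crossing} if it lies in none of them.
\end{itemize}

\begin{lemma}\label{step}
Let $\cN$ be a packing in $\Omega$ whose union is an $x$-cylinder, and let $\cM$ be a coarsening of its trace on $\Omega^-$. In case {\rm(II)}, assume that $\cN$ has a crossing member. Then either
$$
|\cN|\ge|\cM|+2\varepsilon,
$$
or there is $E\in\cN_a$ such that $E^-$ is a block of $\cM$.
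\end{lemma}

\proof In case (I) we have $q\ge3$ and $Z\neq\emptyset$, so all the families $\cN_b$ are non-empty. The trace has $|\cN|-|\cN_a|\ge|\cM|$ members. If the inequality of the lemma fails, then $\cN_a=\{E\}$ for some $E$, and the trace is equal to $\cM$. Hence $E^-=Z\cap\Omega^-$ is the union of the members of the families $\cN_b$, $b\ne a$. These belong to $\cM$, and there are at least two of them.

In case (II) the cells $L^+$, $L\in\cM$, form a partition of $\bigcup\cN$. A member of $\cN$ that meets $\Omega^-$ has its trace in some $L$, so it lies in $L^+$. Therefore a crossing member $E$ belongs to $\cN_a$. It meets at least two of the cells $L^+$, and so does every layer of $E^+\subseteq Z$. Consequently, $|\cN_b|\ge2$ for every $b\ne a$.

Choose $b_0\ne a$. Each $L^+$ contains a member of $\cN$ meeting the layer $b_0$, so the number of members meeting this layer is $|\cM|+g$ with $g\ge0$. Thus
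$$
|\cN|\ge|\cM|+g+|\cN_a|+2(q-2).
$$
If the inequality of the lemma fails, then $g=0$ and $\cN_a=\{E\}$. As $g=0$, each $K\in\cN_{b_0}$ is an entire layer of some $L^+$, that is, $K^-\in\cM$. As $Z=E^+$, the cell $E^-$ is the union of these cells $K^-$, of which there are at least two.\qed

Removing a layer may create blocks, and gluing them may make many variables disappear. We shall count the lost variables by a second use of the induction hypothesis, in which fewer gluings are allowed. This calls for a relative notion of block-freeness.

Split the variables into two sets, so that $\Omega=B\times Y$ and each cell has the form $K=K_B\times K_Y$. Let $\cA$ be any family of cells of $B$. We call $K$ \textit{admissible} if $K_B\in\cA$. A packing $\cG$ is \textit{$\cA$-reduced} if
\begin{itemize}
\item[-] its union has the form $W\times Y$,
\item[-] all its members are admissible,
\item[-] none of its blocks is admissible.
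\end{itemize}
A packing with the first two properties has an $\cA$-reduced coarsening: glue admissible blocks for as long as there are any. Let $c_Y(\cG)$ be the sum of $|Q_y|-1$ over those variables $y$ of $Y$ that are fixed by some member of $\cG$, and let
$$
\delta_Y(\cG)=|\cG|-2c_Y(\cG).
$$
If $Y$ is a single point, then $\delta_Y(\cG)=|\cG|$, and we identify $B\times Y$ with $B$.

\begin{pr}\label{key}
Let $\cG$ be an $\cA$-reduced packing in $B\times Y$, and let $Y_0$ be a subgrid of $Y$. Then the trace of $\cG$ on $B\times Y_0$ has an $\cA$-reduced coarsening $\cG_0$ such that $\delta_{Y_0}(\cG_0)\le\delta_Y(\cG)$.
\end{pr}

\proof We use induction on $\|Y\|$, for all $B$ and $\cA$ simultaneously. If $Y_0=Y$, take $\cG_0=\cG$. Otherwise, choose a variable $x$ of $Y$ and a value $a\in Q_x$ that does not occur in $Y_0$. Let $\cM$ be an $\cA$-reduced coarsening of the trace of $\cG$ on $\Omega^-=B\times Y^-$. It suffices to show that
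\begin{equation}\label{mono}
\delta_{Y^-}(\cM)\le\delta_Y(\cG),
\end{equation}
since the induction hypothesis then leads from $\cM$ to the required $\cG_0$.

Let $Y_1$ be the product of the sets $Q_y$ over those variables $y\ne x$ of $Y$ that no member of $\cM$ fixes. Write $\Omega=B_1\times Y_1$; thus $x$ and all variables of $B$ are variables of $B_1$. We have $\cM=\{L\times Y_1\colon L\in\cL\}$ for a packing $\cL$ in $B_1^-$. A variable $y\neq x$ of $Y$ is either fixed by a member of $\cM$ or is a variable of $Y_1$. The variable $x$ contributes $q-1-\varepsilon$ to $c_{Y^-}(\cM)$, in both cases (I) and (II). Therefore
\begin{equation}\label{count}
c_Y(\cG)\le c_{Y^-}(\cM)+c_{Y_1}(\cG)+\varepsilon .
\end{equation}

Suppose that we are in case (II) and that $\cG$ has no crossing member. Then each of the admissible cells $L^+\times Y_1$ is a union of members of $\cG$, hence is itself a member. So $\cG$ consists of these cells, and (\ref{mono}) is an equality. From now on we exclude this situation. In case (II), choose $t\in E_{Y_1}$ for some crossing $E\in\cG$. In case (I), choose any $t\in Y_1$.

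Let $\cA_1$ consist of the cells $K$ of $B_1$ such that $K_B\in\cA$, and $K\cap B_1^-$ is empty or lies in a member of $\cL$. All members of $\cG$ are admissible for $\cA_1$, because $\cM$ is a coarsening of the trace of $\cG$. No block is, because it would be admissible for $\cA$. Hence $\cG$ is $\cA_1$-reduced in $B_1\times Y_1$. Since $\|Y_1\|<\|Y\|$, the induction hypothesis applies to the subgrid $\{t\}$. It gives a coarsening $\cN\subseteq\cA_1$ of the trace of $\cG$ on $B_1\times\{t\}$ such that
\begin{equation}\label{second}
|\cN|\le|\cG|-2c_{Y_1}(\cG).
\end{equation}

The union of $\cN$ is an $x$-cylinder. By the definition of $\cA_1$, the packing $\cL$ is a coarsening of the trace of $\cN$ on $B_1^-$. In case (II), the choice of $t$ ensures that $\cN$ has a crossing member. So Lemma~\ref{step} applies to $\cN$ and $\cL$. If $E\in\cN$ and $E^-$ were a block of $\cL$, then $E^-\times Y_1$ would be a block of $\cM$ whose projection on $B$ is $E_B\in\cA$. This is impossible, as $\cM$ is $\cA$-reduced. Hence $|\cN|\ge|\cM|+2\varepsilon$. Together with (\ref{count}) and (\ref{second}), this gives
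$$
\delta_Y(\cG)\ge|\cN|-2\varepsilon-2c_{Y^-}(\cM)\ge\delta_{Y^-}(\cM),
$$
which is (\ref{mono}).\qed

\noindent\textit{Proof of Theorem~\ref{main}.} By Lemma~\ref{code} we may assume that $\cG$ is a packing.

\medskip
(a) Let the variables of $Y$ be the hidden ones, and let $\cA$ consist of all cells of $B$. Then $\bigcup\cG=W\times Y$ for some $W$, the packing $\cG$ is $\cA$-reduced, and $c_Y(\cG)=c(\cG)$. Proposition~\ref{key}, with $Y_0$ a point, gives a partition of $W$ into at most $|\cG|-2c(\cG)$ cells. The set $W$ is not a cell, for otherwise $W\times Y$ would be a block. So this number is at least $2$.

\medskip
(b) Replacing the grid by the union of $\cG$, we may assume that $\cG$ is a partition of $\Omega$. We use induction on $\|\Omega\|$. Choose a variable $x$ fixed by some member, and any $a\in Q_x$. By Lemma~\ref{five}, the trace of $\cG$ on $\Omega^-$ has at least two members. Among its coarsenings with at least two members, let $\cM$ be one of least size. Then $\cM$ is an irreducible partition of $\Omega^-$. By the induction hypothesis,
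\begin{equation}\label{ind}
|\cM|\ge2c(\cM)-1\quad\text{unless $\cM$ is a column.}
\end{equation}
Whether or not $\cM$ is a column, Theorem~\ref{old} gives $|\cM|\ge c(\cM)+1$.

Write $\Omega=B\times Y$, where the variables of $Y$ are those $y\ne x$ that no member of $\cM$ fixes. Then $\cM=\{L\times Y\colon L\in\cL\}$ for an irreducible partition $\cL$ of $B^-$. Let $\cA$ consist of the cells of $B$ whose intersection with $B^-$ is empty or lies in a member of $\cL$. As $B\notin\cA$, the partition $\cG$ is $\cA$-reduced. Just as in (\ref{count}), we have $c(\cG)\le c(\cM)+c_Y(\cG)+\varepsilon$. It is therefore enough to prove that
\begin{equation}\label{goal}
\delta_Y(\cG)\ge2c(\cM)-1+2\varepsilon .
\end{equation}
Let $\Lambda$ be the layer $a$ of $B$. The only block of $\cL$ is $B^-$, so in Lemma~\ref{step} the exceptional cell $E$ can only be $\Lambda$. Since $\Lambda$ meets every free cell, we obtain:
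\begin{itemize}
\item[($\beta$)] If a partition $\cN\subseteq\cA$ of $B$ has a free member and, in case (II), a crossing member, then $|\cN|\ge|\cM|+2\varepsilon$.
\end{itemize}

\textit{Case} (I). By Lemma~\ref{five}, $\cG$ has a free member $K$. Thus $x$ is fixed by some but not all members of $\cM$, and $\cM$ is not a column. Apply Proposition~\ref{key} with $Y_0=\{t\}$, where $t\in K_Y$. The resulting partition of $B$ has a free member. By ($\beta$), $\delta_Y(\cG)\ge|\cM|+2\varepsilon$, and (\ref{ind}) gives (\ref{goal}).

\smallskip
\textit{Case} (II). A cell $K$ of $B\times Y$, or of $B\times Y_0$ for a subgrid $Y_0$, will be called crossing if $K_B$ lies in none of the cells $L^+$, $L\in\cL$. If $K$ is admissible and crossing, then $K_B\subseteq\Lambda$. If moreover $\cM$ is a column, then $B$ has only one variable besides $x$, and $K_B$ does not fix it. Hence:
\begin{itemize}
\item[($\gamma$)] If $K$ is admissible and crossing, and $K_B\ne\Lambda$, then $\cM$ is not a column.
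\end{itemize}

The partition $\cG$ has a crossing member. Otherwise each $L^+\times Y$ would be a union of members, hence a member, and no member would fix $x$. Consider all pairs $(Y_0,\cN)$ in which $Y_0$ is a subgrid of $Y$, and $\cN$ is an $\cA$-reduced partition of $B\times Y_0$ that has a crossing member and a free member and satisfies $\delta_{Y_0}(\cN)\le\delta_Y(\cG)$. One such pair is $(Y,\cG)$. Choose a pair with $Y_0$ minimal.

Let $E\in\cN$ be crossing, let $F\in\cN$ be free, and take any $e\in E_{Y_0}$ and $f\in F_{Y_0}$. Proposition~\ref{key}, applied to $\cN$ and the subgrid $\prod_y\{e_y,f_y\}$, produces another pair of the same kind. By minimality,
$$
Y_0=\prod_y\{e_y,f_y\}.
$$
So $Y_0$ is a binary cube, of dimension $h$ say, in which $e$ and $f$ are opposite vertices. The choice of $E$, $F$, $e$ and $f$ was arbitrary. Consequently, $K_{Y_0}=\{e\}$ for every crossing $K\in\cN$, and $K_{Y_0}=\{f\}$ for every free $K\in\cN$. Note that $\delta_Y(\cG)\ge|\cN|-2h$.

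If $h=0$, then $E_B\ne\Lambda$, since $E$ and $F$ are disjoint. Now (\ref{goal}) follows from ($\beta$), ($\gamma$) and (\ref{ind}).

Let $h\ge1$. We first count the members of $\cN$ that meet $B\times\{e\}$. None of them is free, as $e\ne f$. Each of the $q-1$ layers $b\ne a$ of $B\times\{e\}$ needs at least $|\cM|$ members, one in each $L^+\times Y_0$. The layer $a$ needs at least one member, and at least two if $E_B\ne\Lambda$.

Next we find members that miss $B\times\{e\}$. Let $E_B$ meet $\tau$ of the cells $L^+$; then $\tau\ge2$. For each of them choose $p_L\in E_B\cap L^+$. For each of the $h$ variables $y$ with $e_y\ne f_y$, let $e^y$ be the point $e$ with its $y$-coordinate changed to $f_y$. Let $K(L,y)$ be the member of $\cN$ containing $(p_L,e^y)$. It is not $E$, so it does not contain $(p_L,e)$. Hence it fixes $y$ to $f_y$, and it misses $B\times\{e\}$. In particular it is not crossing, so it lies in $L^+\times Y_0$. These properties show that the $\tau h$ members $K(L,y)$ are distinct.

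If $E_B\ne\Lambda$, we get
$$
|\cN|-2h\ge(q-1)|\cM|+2+(\tau-2)h\ge|\cM|+2(q-1),
$$
and (\ref{goal}) follows from ($\gamma$) and (\ref{ind}). If $E_B=\Lambda$, then $\tau=|\cM|$, and
\begin{align*}
|\cN|-2h&\ge(q-1)|\cM|+1+(|\cM|-2)h\ \ge\ q|\cM|-1\\
&\ge2\bigl(c(\cM)+1\bigr)+2(q-2)-1\ =\ 2c(\cM)-1+2(q-1).
\end{align*}
This proves (\ref{goal}) in all cases.

\medskip
(c) Let $x$ be hidden in $\cG$. If a member of $\cR$ fixes $x$, then $x$ is hidden in $\cR$, because $\cR$ and $\cG$ have the same union. Otherwise, there is a $j$ such that $x$ is fixed by a member of $\cP_j$ but not by $D_j$; then $x$ is hidden in $\cP_j$. Therefore
$$
c(\cG)\le c(\cR)+\sum_jc(\cP_j).
$$
For a column, $2c(\cP_j)=2(|\cP_j|-1)$. For any other piece, $2c(\cP_j)\le(|\cP_j|-1)+2$ by (b). Finally, $2c(\cR)\le|\cR|-1-\theta$, by (a) if $|\cR|>1$ and trivially otherwise. It remains to add these estimates and use (\ref{size}).\qed

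\begin{remark}
By (\ref{size}) and Lemma~\ref{five}, $\ell+4\sigma+\theta\le|\cG|-1$. So part (c) gives $c(\cG)\le|\cG|-1-\sigma-\theta$, which implies the inequality of Theorem~\ref{old}.
\end{remark}

\begin{examples}\label{ex}
($\alpha_1$) Part (a) is sharp, whatever the sizes of the hidden partitions. We write subcubes as words, with $*$ for a coordinate that is not prescribed. The set $W=\{00,01,10\}$ has the partitions $\cS=\{0*,10\}$ and $\cS'=\{*0,01\}$. Let $Y=\prod_{j=1}^h\{0,\ldots,q_j-1\}$. Partition $Y$ into the origin and the $\|Y\|$ cells
$$
C_{j,b}=\{y\in Y\colon y_1=\cdots=y_{j-1}=0,\ y_j=b\},\qquad b\ne0 .
$$
Let $\cG$ consist of the cells $S\times C_{j,b}$ with $S\in\cS$, and $S'\times\{0\}$ with $S'\in\cS'$. Then $c(\cG)=\|Y\|$ and $|\cG|=2\|Y\|+2$.

Suppose that $D'\times D''$ is a block. If $D''$ is one part of our partition of $Y$, then $D'=W$. If $D''$ contains two parts, then it contains the origin and some $C_{j,b}$. Then $D'$ is a union of members of $\cS$ and also of members of $\cS'$, and again $D'=W$. Since $W$ is not a cell, $\cG$ is block-free.

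\medskip\noindent
($\alpha_2$) Part (b) is sharp. For every $n\ge3$, a tight irreducible partition of $\{0,1\}^n$ into $2n-1$ subcubes is constructed in \cite[Section~2.3]{FHK}. The smallest is $\{000,\ 111,\ {*}01,\ 1{*}0,\ 01{*}\}$.
\end{examples}

Call a Keller partition \textit{regular} if, for every $i$, no proper subset of $X_i$ is the $i$th factor of exactly one member. For tight subcube partitions this agrees with the definition in the Introduction. A regular partition may have many blocks. Nevertheless its complexity stays below $|\cG|$ by a constant factor.

\begin{theorem}\label{regular}
If $\cG$ is a regular Keller partition with at least two members, then
$$
5c(\cG)\le4|\cG|-5 .
$$
\end{theorem}

\proof By Lemma~\ref{code} we may assume that $\cG$ is a partition of a grid $\Omega$ into cells. Take a decomposition; its remainder is $\{\Omega\}$. Let $\kappa_j$ be the number of members of $\cP_j$ that were produced by earlier gluings. Each of $D_1,\ldots,D_{r-1}$ is a member of exactly one later piece, so
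\begin{equation}\label{tree}
\sum_{j=1}^r(1-\kappa_j)=1 .
\end{equation}
A variable $x$ is hidden in $\cG$ if and only if it is hidden in some piece. Let $\nu(x)$ be the number of such pieces, and put
$$
c_j=\sum_{x\ \text{hidden in}\ \cP_j}\frac{|Q_x|-1}{\nu(x)} .
$$
Then $\sum_jc_j=c(\cG)$. We claim that
\begin{equation}\label{local}
4(|\cP_j|-1)-5c_j\ge1-\kappa_j\qquad\text{for every }j .
\end{equation}

If $\cP_j$ is not a column, then $c_j\le\frac12(|\cP_j|+1)$ by Theorem~\ref{main}(b). The left-hand side is then at least $\frac12(3|\cP_j|-13)$, and this is at least $1$ by Lemma~\ref{five}.

Let $\cP_j$ be a column in the direction of $x$, and let $q=|Q_x|$. If $\nu(x)\ge2$, the left-hand side is at least $\frac32(q-1)>1$. If $\nu(x)=1$, it equals $1-q$, and we must show that $\kappa_j=q$. Let $K\in\cG$ fix $x$ to $b$, and follow the cells containing $K$ through the successive gluings. At some step $x$ ceases to be fixed. Then $x$ is hidden in the piece glued at that step, so this piece is $\cP_j$. Hence $K$ lies in the member of $\cP_j$ that fixes $x$ to $b$. By regularity there are at least two such $K$ for every $b$. Thus every member of $\cP_j$ was produced by a gluing, and (\ref{local}) follows.

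Summing (\ref{local}) over $j$, and using (\ref{size}) and (\ref{tree}), we get $4(|\cG|-1)-5c(\cG)\ge1$.\qed

\begin{corollary}\label{AB}
{\rm(A)} For $n\ge3$, the least size of a tight irreducible partition of $\{0,1\}^n$ into subcubes is $2n-1$.

{\rm(B)} For $k\ge2$, the largest $n$ for which $\{0,1\}^n$ has a regular partition into $n+k$ subcubes is $4k-5$. In particular, the Finiteness Conjecture for hitting clause-sets is true.
\end{corollary}

\proof A tight partition $\cF$ of $\{0,1\}^n$ has $c(\cF)=n$, and it is not a column if $n\ge2$. So (A) follows from Theorem~\ref{main}(b) and Example~\ref{ex}.$\alpha_2$. In (B), Theorem~\ref{regular} gives $5n\le4(n+k)-5$, that is, $n\le4k-5$. Regular partitions with $n=4k-5$ are constructed for all $k\ge2$ in \cite[Section~1]{KZ2}.\qed

We turn to cube tilings. Given a tiling of $\mathbb T^d_{\boldsymbol m}$ with translation set $T$, let $\Pi_i$ consist of the trivial partition and, for each $t\in p_i(T)$, the partition of the circle $\mathbb R/m_i\mathbb Z$ into unit arcs with endpoints congruent to $t$ modulo $1$. These partitions are pairwise independent, and the tiling is a Keller partition $\cG$ (Keller \cite{Ke}; for tori, see Proposition~2 and the proof of Theorem~6 in \cite{P}). By Lemma~\ref{code}, $\hat\cG$ is a partition of the associated grid $\Omega$, and all the variables are hidden. Hence $c(\cG)=\sum_i(m_i-1)|p_i(T)|$.

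\begin{theorem}\label{tori}
Let $2\le m_1\le\cdots\le m_d$. Put $M_k=m_{k+1}\cdots m_d$ for $0\le k\le d$, so that $M_d=1$. Let $\cG$ be a cube tiling of $\mathbb T^d_{\boldsymbol m}$ with translation set $T$.
\begin{enumerate}
\item[\rm(a)] We have $\sum_i|p_i(T)|\le M_1+M_2+\cdots+M_d$. This bound is attained, and every tiling that attains it is a multipile.
\item[\rm(b)] If $\cG$ contains no column, then $\sum_i(m_i-1)|p_i(T)|\le\frac45M_0-1$.
\item[\rm(c)] If $\cG$ is irreducible and $d\ge2$, then $\sum_i(m_i-1)|p_i(T)|\le\frac12(M_0+1)$.
\end{enumerate}
\end{theorem}

\proof (a) Put $s_k=\sum_{i\le k}(m_i-1)|p_i(T)|$. We first show that
\begin{equation}\label{sk}
s_k\le M_0-M_k .
\end{equation}
Let $\Omega_0$ be a subgrid obtained by restricting each variable of the directions $1,\ldots,k$ to a single value. Every cell of $\hat\cG$ fixes exactly one variable of each direction. So a cell that meets $\Omega_0$ covers the fraction $1/M_k$ of it, and exactly $M_k$ cells meet $\Omega_0$.

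We now release the restricted variables one at a time, as in a standard proof of Tarsi's lemma. While any are left, one of them, say $x$, is fixed by a cell $K$ meeting the current subgrid. Indeed, otherwise the cells meeting this subgrid would cover $\Omega$, and no cell at all would fix a restricted variable. Take the line in the direction of $x$ through a common point of $K$ and the subgrid. It is covered by $|Q_x|$ cells, all of which fix $x$. When $x$ is released, $|Q_x|-1$ of them meet the subgrid for the first time. In the end $M_k+s_k\le|\cG|=M_0$, which is (\ref{sk}).

Put $w_k=1/(m_k-1)$ and $w_{d+1}=0$. This sequence is non-increasing, so summation by parts gives
\begin{align*}
\sum_i|p_i(T)|&=\sum_{k=1}^d(w_k-w_{k+1})s_k\le\sum_{k=1}^d(w_k-w_{k+1})(M_0-M_k)\\
&=\sum_{k=1}^dw_k(M_{k-1}-M_k)=\sum_{k=1}^dM_k .
\end{align*}
Since $w_d>0$, equality forces $s_d=M_0-1$, and then $\cG$ is a multipile by Theorem~\ref{old}. To attain the bound, cut the torus into $m_d$ slabs in direction $d$, cut each slab in direction $d-1$, and so on, with a new offset at every cut.

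(b) Suppose that an arc $A\in\pi$, where $\pi\in\Pi_i$, is the $i$th factor of exactly one cube $K$. As $\pi$ is hidden, the cubes with $i$th factor in $\pi$ fill the $i$-cylinder spanned by $K$, so they form a column. Hence a tiling without columns is regular, and Theorem~\ref{regular} applies.

(c) This is Theorem~\ref{main}(b).\qed

\section{Concluding remarks}

\textbf{1}. Theorem~\ref{main}(c) contains a stability version of Theorem~\ref{old}. Let $c(\cG)=|\cG|-1-\Delta$. In any decomposition, the number $u=|\cG|-1-\ell$ is the part of the sum (\ref{size}) that does not come from columns. We have $u\ge4\sigma$, and the theorem gives $2\Delta\ge u-2\sigma$. Hence
$$
u\le4\Delta .
$$
Thus, when the defect $\Delta$ is bounded, so is the total size of the remainder and of all pieces other than columns, however large $\cG$ is.

\medskip
\noindent\textbf{2}. For partitions of $\{0,\ldots,q-1\}^n$, $n\ge3$, Theorem~\ref{main}(b) shows that a tight irreducible one has at least $2(q-1)n-1$ members. The general bound from Theorem~\ref{old}, or from \cite{FHK}, is $(q-1)n+1$. It is conjectured in \cite[Section~3.2]{FHK}, and proved there for $n=3$, that the true minimum is $(n-1)q(q-1)+1$. Our bound gives this value for $q=2$ only, and we leave the case $q\ge3$ open. Example~\ref{ex}.$\alpha_1$ shows that in Theorem~\ref{main}(a) the factor $2$ cannot be raised merely by assuming that the hidden partitions are large.

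\medskip
\noindent\textbf{3}. Tilings without columns exist in high dimensions; the $2$-periodic counterexamples to Keller's conjecture of Lagarias and Shor \cite{LS} are of this kind. We do not know whether the constants in Theorem~\ref{tori}(b) and (c) are the best possible for cube tilings.

\end{document}
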